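\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\N}{\mathfrak N}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\title{Bordism classes that fibre over a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem, going back to Conner and Floyd, of which bordism classes contain the total space of a smooth bundle over the sphere $S^k$. For every $k$ we solve it up to nilpotence, and we solve the oriented problem away from the prime $2$ in all large dimensions. The only obstruction is the signature, or the parity of the Euler characteristic in the unoriented case. All but finitely many polynomial generators of the unoriented bordism ring may be chosen to fibre over $S^k$. In particular, non-bounding manifolds fibre over every sphere. The main geometric step shows that the identity map of $(S^2)^{7k-10}$ is framed bordant to a map from a bundle over $S^k$.
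\end{abstract}

\noindent{\bf AMS Classification numbers}\quad Primary: 57R75\quad Secondary: 55R10, 57R65

\noindent{\bf Keywords}\quad Bordism, bundles over spheres, signature, characteristic numbers.

\section{Introduction}\label{s1}

\head{\ref{s1}.1\quad Motivation}
All manifolds and bundles in this paper are smooth. Fibres are closed and may be disconnected. We say that an oriented or unoriented bordism class {\sl fibres over} a manifold $B$ if it contains the total space of a bundle over $B$.

\medskip\noindent
{\bf Question}\quad {\sl Which bordism classes fibre over $S^k$?}

\medskip
There are two evident necessary conditions. The Euler characteristic must be even, and in the oriented case the signature must vanish \cite{CHS}.

\medskip\noindent
{\bf Examples}\quad (1)\quad For $k=1$ these conditions are sufficient. This is due to Conner and Floyd \cite{CF} for unoriented manifolds, and to Burdick \cite{Bu} and Neumann \cite{Ne} for oriented ones. Other spheres of small dimension were treated by Brown \cite{Br}, Alexander and Kahn \cite{AK}, and Kahn \cite{Ka}. See Stong \cite{St2} for other bases.

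(2)\quad The usual source of examples is the projective bundle of a vector bundle over $S^k$. If $k\neq 1,2,4,8$, then every such vector bundle has trivial Stiefel--Whitney classes \cite{Mi1}, and its projective bundle is an unoriented boundary. We know of no earlier example of a manifold with a nonzero Stiefel--Whitney number which fibres over a sphere of dimension $k>8$.

(3)\quad For arbitrary $k$, surgery and concordance theory give bundles over $S^k$ with nonzero Pontryagin numbers, as in the work of Hanke, Schick and Steimle \cite{HSS}. Rationally, the signature is the only obstruction in dimensions large compared with $k$, see Frenck \cite{Fr}. These results concern an unspecified multiple of a given class.

\head{\ref{s1}.2\quad Main results}
We denote by $\Omega_*$ and $\N_*$ the oriented and the unoriented bordism rings. The signature is taken to be zero in dimensions not divisible by four. Throughout the paper
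$$
k\geq 2 \qquad\mbox{and}\qquad r=7k-10 .
$$

\begin{Theorem}\label{ThA}
\begin{enumerate}
\item[{\rm (i)}] There are integers $e$ and $n_0$, depending only on $k$, such that $2^ex$ fibres over $S^k$ for every class $x\in\Omega_n$ of signature zero with $n\geq n_0$.
\item[{\rm (ii)}] A class $x\in\Omega_n$ has a positive power which fibres over $S^k$ if and only if its signature is zero. A class $x\in\N_n$ has such a power if and only if its Euler characteristic is even. In both cases one may take the power $x^{2r}$.
\item[{\rm (iii)}] The polynomial generators of $\N_*$ and of $\Omega_*/\Tors$ in dimensions at least $8r$ may be chosen to be bundles over $S^k$. The classes in $\N_n$ which fibre over $S^k$ form a subspace whose codimension is bounded independently of $n$.
\end{enumerate}
\end{Theorem}

Thus in large dimensions the signature is the only obstruction once $2$ is inverted. Neither the factor $2^e$ nor the passage to a power can be omitted in general, see Remark \ref{two}. We do not determine the remaining $2$--primary obstructions, and we do not estimate $e$ and $n_0$.

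Theorem \ref{ThA} rests on the following geometric statement. Here and below ``framed'' means stably framed, and spheres carry their bounding framings.

\begin{Theorem}\label{ThB}
There are a closed framed manifold $E$, which is the total space of a bundle over $S^k$, and a map $E\to (S^2)^r$ which is framed bordant to the identity map of $(S^2)^r$.
\end{Theorem}

By pulling back, it follows that every bundle over $(S^2)^r$ is bordant to a bundle over $S^k$.

\head{\ref{s1}.3\quad Ideas of the proof}
The proof has an algebraic part and a geometric part. Unlike a large sphere, a product of two-spheres carries many line bundles. The associated projective bundles give polynomial generators in all large dimensions. At an odd prime $p$ we use one more fact: the invariant derivation $\partial$ of the formal group of the signature satisfies $\partial^p=\partial$. This allows us to trade a bundle over $S^2$ for a bundle over $(S^2)^{p^j}$, with $j$ as large as we wish.

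For the geometric part, let $X$ be a product of an odd number of two-spheres. Then $X$ has no handles of the middle index, so it splits into a lower half $N$ and an upper half $N'$. We show that, if there are enough factors, the inclusion $N\subset X$ factors up to homotopy through a framed manifold $F$ of dimension $\dim X-k$. This is beyond the range of general position, and we cut $F$ out by explicit equations.

Next we embed $N$ in $F\times S^k$, remove it, and glue in $N'$. The new manifold is bordant to $X$. Since $X$ has no middle handles, the exchange is invisible in homology, and the new manifold is again a union of two copies of $F\times D^k$. Its gluing map need not preserve the projection to $S^{k-1}$, but this can be arranged after multiplication by a torus. Finally, the torus is harmless, since $T^2$ is framed bordant to $S^2$ over $S^2$.

Section \ref{s2} collects the facts on bordism which we use. Sections \ref{s3} and \ref{s4} contain the algebraic part. We construct $F$ in Section \ref{s5}, exchange the two halves in Section \ref{s6}, and straighten the gluing map in Section \ref{s7}. Both theorems are proved in Section \ref{s8}.

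\section{Bundles and bordism rings}\label{s2}

\head{\ref{s2}.1\quad Classical results}
Let $\Omega^U_*$ be the complex bordism ring. We write $s_n$ for the characteristic number given by the sum of the $n$th powers of the Chern roots, or of the Stiefel--Whitney roots, of the tangent bundle. The following results are due to Thom, Milnor, Novikov, Rokhlin and Wall, see \cite{St1}, \cite{Wa1} and \cite{Mi2}.
\begin{enumerate}
\item[(B1)] The ring $\N_*$ is polynomial over $\F_2$, with one generator in each dimension $n\neq 2^j-1$. The generators may be any classes with $s_n\neq 0$.
\item[(B2)] The ring $\Omega^U_*$ is polynomial over $\Z$, with one generator $x_n$ in each complex dimension $n\geq 1$. The generators may be any classes with $s_n(x_n)=\pm\gcd\{\binom{n+1}{a} : 1\leq a\leq n\}$.
\item[(B3)] The torsion of $\Omega_*$ is killed by $2$, the kernel of $\Omega_*\to\N_*$ is $2\Omega_*$, and $\Omega_2=\Omega_6=0$. The ring $\Omega_*/\Tors$ is polynomial, with one generator in each positive dimension divisible by four, and $\Omega_*^U\to\Omega_*/\Tors$ is onto.
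\item[(B4)] The image of $\Omega^U_*\to\N_*$ is the subring of squares.
\end{enumerate}
We also use the theorem of Chern, Hirzebruch and Serre \cite{CHS}: the signature is multiplicative in a bundle of closed oriented manifolds if the fundamental group of the base acts trivially on the real cohomology of the fibre.

\head{\ref{s2}.2\quad The ideals $J(q)$}
For $q\geq 1$, let $J(q)\subset\Omega_*$ and $J^O(q)\subset\N_*$ consist, in each degree, of the classes which fibre over $(S^2)^q$. Disjoint union, reversal of orientation and multiplication by a closed manifold show that these are graded ideals. Clearly
\begin{equation}\label{mult}
J(q+1)\subset J(q),\qquad J(q)\,J(q')\subset J(q+q'),
\end{equation}
and the same holds for $J^O$. All classes in these ideals have even Euler characteristic, and those in $J(q)$ have signature zero.

\section{Projective bundles over $(S^2)^q$}\label{s3}

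Let $H_1,\ldots,H_q$ be the hyperplane line bundles of the factors of $(S^2)^q=(\CP^1)^q$, and let $z_i=c_1(H_i)$. Let $L$ and $\lambda$ be the hyperplane line bundles of $\CP^a$ and $\RP^a$. For $a,b\geq 0$ we consider the projective bundles
$$
\begin{array}{lcll}
P(q,a,b)&=&\CP(H_1\oplus\cdots\oplus H_q\oplus L\oplus\C^b)&\mbox{over } (S^2)^q\times\CP^a,\\[3pt]
P_{\R}(q,a,b)&=&\RP(H_1\oplus\cdots\oplus H_q\oplus \lambda\oplus\R^b)&\mbox{over } (S^2)^q\times\RP^a.
\end{array}
$$
The first has complex dimension $2q+a+b$, and the second has real dimension $4q+a+b$. Both are bundles over $(S^2)^q$. The following computation is of a familiar kind, compare \cite{St2}.

\begin{Lemma}\label{gen}
\begin{enumerate}
\item[{\rm (i)}] For $n\geq 4q$, the generator $x_n$ of $\Omega^U_*$ may be chosen to be an integral linear combination of the manifolds $P(q,a,b)$.
\item[{\rm (ii)}] The generators of $\N_*$ of dimension $n\geq 8q$ may be chosen in $J^O(q)$.
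\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $n$, and put $c_a=(-1)^a\binom{n-1}{a}-(a+1)$ for $a\geq 0$, and $c_{-1}=0$. Then $c_0=0$ and $\sum c_ax^a=(1-x)^{n-1}-(1-x)^{-2}$. Multiplication by $(1-x)^2$ gives
\begin{equation}\label{diff}
c_a-2c_{a-1}+c_{a-2}=(-1)^a\binom{n+1}{a},\qquad a\geq 1 .
\end{equation}

(i)\quad Let $2q+a+b=n$, let $y=c_1(L)$, and let $h$ be the fibrewise hyperplane class. Since $n$ exceeds the complex dimension of the base, the $n$th power sum of the Chern roots of $P(q,a,b)$ is
$$
\sum_{i=1}^q(h+z_i)^n+(h+y)^n+bh^n .
$$
The integral of a polynomial $f(h)$ along the fibre is the coefficient of $h^{-1}$ in $f(h)/\bigl(h^b(h+y)\prod(h+z_i)\bigr)$, expanded in powers of $y$ and the $z_i$. Taking the coefficient of $z_1\cdots z_qy^a$, we obtain
$$
(-1)^{q+a}s_n(P(q,a,b))=-q(n-1)+(-1)^a\binom{n-1}{a}+b=c_a-(q-1)(n+1).
$$
We subtract the value at $a=0$ and use (\ref{diff}). The subgroup of $\Z$ generated by these characteristic numbers then contains $\binom{n+1}{a}$ for $1\leq a\leq n-2q$. If $n\geq 4q$, this range includes all $a\leq (n+1)/2$. By symmetry the subgroup contains $\binom{n+1}{a}$ for $1\leq a\leq n$, and (B2) applies.

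(ii)\quad Let $4q+a+b=n$ and $y=w_1(\lambda)$, and let $h$ be the first Stiefel--Whitney class of the tautological line bundle. The tensor product of this line bundle with the real plane bundle $H_i$ has $w_1=0$. By Newton's formula all its power sums vanish mod $2$. The $n$th power sum for $P_{\R}(q,a,b)$ is therefore $(h+y)^n+bh^n$. The denominator in the fibre integral is now $h^b(h+y)\prod(h^2+z_i)$, and we find
$$
s_n(P_{\R}(q,a,b))=\binom{n-1}{a}+b=c_a+(n+1) \pmod 2 .
$$
If all these numbers vanish and $n\geq 8q$, then (\ref{diff}) shows as before that $\binom{n+1}{a}$ is even for $1\leq a\leq n$. So $n+1$ is a power of $2$. Now (B1) applies.
\end{proof}

Let $t=[\CP^2]\in\Omega_4$, and let $U\subset\Omega_*$ be the image of $\Omega_*^U$. We may take $x_2=[\CP^2]$, while $x_1$ and $x_3$ map to zero in $\Omega_*$. Lemma \ref{gen} with $q=1$ gives:
\begin{equation}\label{U}
\mbox{the ring $U$ is generated by $t$ and the classes $[P(1,a,b)]\in J(1)$.}
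\end{equation}

\begin{Lemma}\label{nil}
If $x\in\Omega_n$ has signature zero, then $x^{2q}\in J(q)$. If $x\in\N_n$ has even Euler characteristic, then $x^{2q}\in J^O(q)$.
\end{Lemma}

\begin{proof}
By (\ref{mult}) we may assume that $q=1$. By (\ref{U}), a homogeneous element $u\in U$ is congruent modulo $J(1)$ to $ct^j$ for some $j$, where $c=\sign(u)$.

Let $x\in\Omega_n$. By (B4) and (B3), $x^2=u+2v$ with $u\in U$ and $v\in\Omega_{2n}$. Moreover $v$ is the sum of an element of $U$ and a torsion class, so $2v\in U$. Thus $x^2\in U$, and $\sign(x)=0$ implies $x^2\in J(1)$.

If $x\in\N_n$, then $x^2$ is the image of some $u\in U$, and $c\equiv\chi(x)^2$ mod $2$. If this number is even, then $x^2\in J^O(1)$.
\end{proof}

\begin{Corollary}\label{codim}
The codimension of $J^O(q)\cap\N_n$ in $\N_n$ is bounded independently of $n$.
\end{Corollary}

\begin{proof}
We take $[\RP^2]$ as the generator of dimension two, and choose the generators of dimension at least $8q$ in $J^O(q)$. After subtracting powers of $[\RP^2]$, the finitely many other generators have even Euler characteristic. They are nilpotent modulo $J^O(q)$ by Lemma \ref{nil}. Hence $\N_*/J^O(q)$ is a finitely generated graded module over the polynomial ring on $[\RP^2]$.
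\end{proof}

\section{The ideals $J(q)$ at odd primes}\label{s4}

Tensor product of line bundles makes $\Omega_*(\CP^\infty)$ a ring. Let $\beta\in\Omega_2(\CP^\infty)$ be the class of $S^2$ with its hyperplane bundle. Thus $\beta^q$ is the class of $(S^2)^q$ with the bundle $H_1\otimes\cdots\otimes H_q$. For a prime $p$ we regard $\F_p$ as an ungraded $\Omega_*$--algebra by means of the signature.

\begin{Lemma}\label{frob}
If $p$ is odd, then $\beta^p=\beta$ in $\Omega_*(\CP^\infty)\otimes_{\Omega_*}\F_p$.
\end{Lemma}

\begin{proof}
We use the standard description of a complex oriented theory \cite[Part II]{Ad}. The module $\Omega_*(\CP^\infty)$ is free on a basis dual to the powers of the Euler class $u$. The product is dual to the formal group law, whose logarithm is $\sum_i[\CP^i]u^{i+1}/(i+1)$. The signature takes this logarithm to $\tanh^{-1}u$. So the ring in question is the continuous dual of $\F_p[[u]]$ with the group law $(u+v)/(1+uv)$.

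Since $S^2$ bounds, $\langle\beta,f\rangle=f'(0)$. It follows that $\langle\beta^q,f\rangle=(\partial^qf)(0)$, where $\partial=(1-u^2)\,d/du$ is the invariant derivation. The series $w=(1+u)/(1-u)$ satisfies $\partial w=2w$, and hence $\partial^pw=2^pw=\partial w$. Both $\partial^p$ and $\partial$ are continuous derivations, and $w-1=2u+\cdots$ is a coordinate. Therefore $\partial^p=\partial$.
\end{proof}

\begin{Theorem}\label{odd}
For each $q$ there are $e$ and $n_0$ such that $2^ex\in J(q)$ whenever $x\in\Omega_n$, $n\geq n_0$ and $\sign(x)=0$.
\end{Theorem}

\begin{proof}
Let $A$ be the quotient of $\Omega_*/\Tors$ by the image of $J(q)$, and let $I\subset A$ be the ideal generated by the homogeneous elements of signature zero. By (B3) and (\ref{U}), we have $A=\Z[t]\oplus I$, and $I$ is generated by the classes $[P(1,a,b)]$. So $I^q=0$ by (\ref{mult}). By Lemma \ref{gen}(i) the ring $A$ is finitely generated. Consequently $A$ and $I$ are finitely generated graded $\Z[t]$--modules, concentrated in degrees divisible by four.

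The kernel and the cokernel of multiplication by $t$ on $I$ are finitely generated and killed by $t$, so they vanish in large degrees. Hence, for all large $j$,
$$
I_{4j}\cong O:=I/(t-1)I=\operatorname{colim}\bigl(I_0\stackrel{t}{\longrightarrow}I_4\stackrel{t}{\longrightarrow}\cdots\bigr).
$$
We claim that $O$ is a finite $2$--group. It is a ring without unit, with $O^q=0$, and $O^j/O^{j+1}$ is a quotient of the $j$th tensor power of $M=O/O^2$. The abelian group $M$ is finitely generated, so it suffices to show that $M/pM=0$ for every odd prime $p$. Notice that $\Omega_*$ acts on $M$ through the signature. In particular, the classes $[P(1,a,b)]$ generate $M$ as a group.

Fix $a$ and $b$, and let $Z$ be the total space of $\CP(\C\oplus L\oplus\C^b)\to\CP^a$. For a closed oriented manifold $B$ with a complex line bundle $\xi$, let $Z_\xi$ be the total space of
$$
\CP(\xi\oplus L\oplus\C^b)\longrightarrow B\times\CP^a .
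$$
This is a bundle over $B$ with fibre $Z$ and structure group $S^1$. The formula
$$
\tau[B,\xi]=[Z_\xi]-[B][Z]
$$
defines an $\Omega_*$--linear transfer map $\tau\colon\Omega_*(\CP^\infty)\to\Omega_*$. Its values on homogeneous classes have signature zero by \cite{CHS}. Thus $\tau$ induces a homomorphism
$$
\Omega_*(\CP^\infty)\otimes_{\Omega_*}\F_p\longrightarrow M/pM .
$$
We have $\tau(\beta)=[P(1,a,b)]$. Since $(S^2)^{p^j}$ bounds, we also have $\tau(\beta^{p^j})\in J(p^j)\subset J(q)$ for $p^j\geq q$. By Lemma \ref{frob} the class $[P(1,a,b)]$ vanishes in $M/pM$. This proves the claim.

Let $2^{e-1}$ be the order of $O$. For $x$ as in the statement, with $n$ large, $2^{e-1}x$ is the sum of an element of $J(q)$ and a torsion class. By (B3), $2^ex\in J(q)$.
\end{proof}

\section{The lower half of a product of two-spheres}\label{s5}

\head{\ref{s5}.1\quad An embedding lemma}
We shall use twice the following standard fact on thickenings in the stable range, compare Wall \cite{Wa2}.

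\begin{Lemma}\label{emb}
Let $N$ be a compact framed $n$--manifold built from handles of index less than $n/2$, and let $V$ be a framed $n$--manifold without boundary. Then every map $f\colon N\to V$ is homotopic to an embedding which preserves the framings up to homotopy.
\end{Lemma}

\begin{proof}
The framings give a stable isomorphism $TN\cong f^*TV$. Since $O/O(n)$ is $(n-1)$--connected, it is homotopic to the stabilization of an isomorphism. By the immersion theorem for manifolds without closed components \cite{Ph}, the resulting bundle map is homotopic to the differential of an immersion. The manifold $N$ has a spine of dimension less than $n/2$. After a small regular homotopy the immersion is injective on this spine, and hence on a neighbourhood of it. Finally, $N$ can be isotoped into that neighbourhood.
\end{proof}

\head{\ref{s5}.2\quad The manifold $F$}
From now on we put
$$
m=2k-3,\qquad n=6m,\qquad X=(S^2)^{3m}.
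$$
We give $S^2$ the cell structure with two cells, and products the product cell structure. Let $K\subset X$ be the skeleton of dimension $3m-1$.

\begin{Theorem}\label{factor}
There is a closed, simply connected, framed manifold $F$ of dimension $n-k$ such that the inclusion $K\subset X$ is homotopic to a composition $K\to F\to X$.
\end{Theorem}

\begin{proof}
We write $X=Y^m$ with $Y=(S^2)^3$.

(1)\quad Let $Q\subset\R^3$ be a closed ball with three disjoint open balls removed from its interior, and suppose that $0\in Q$. Then $Q$ is homotopy equivalent to the two-skeleton $Y^{(2)}=S^2\vee S^2\vee S^2$, and $Q\times D^3$ has handles of index at most two. Lemma \ref{emb} gives an embedding $Q\times D^3\subset Y$ in the homotopy class of the inclusion of $Y^{(2)}$. We identify $Q$ with $Q\times\{0\}\subset Y$ and put $y_0=(0,0)$. Extend the two projections of $Q\times D^3\subset\R^3\times\R^3$ to smooth maps
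$$
\xi,\eta\colon Y\longrightarrow\R^3 .
$$
Thus $\xi(y_0)=0$ and $\eta|_Q=0$, and $(d\xi,d\eta)$ is an isomorphism at every point of $Q$.

Consider the mapping telescope
$$
T=\bigl(Y\times\{0\}\bigr)\cup\bigl(Q\times[0,1]\bigr)\cup\bigl(\{y_0\}\times[1,2]\bigr)\subset Y\times\R .
$$
Let $s$ be the coordinate on $\R$. Choose a smooth function $\rho$ with $\rho(s)=0$ for $s\leq 1$ and $\rho(s)>0$ for $s>1$. The map
$$
\gamma\colon Y\times\R\longrightarrow\R^3\times\R^3,\qquad \gamma(y,s)=\bigl(s\,\eta(y),\ \rho(s)\,\xi(y)\bigr),
$$
vanishes on $T$. At a point of $T$ with $s>0$ the image of $d\gamma$ contains $\R^3\times\{0\}$, and at a point of $T$ with $s>1$ the differential $d\gamma$ is onto. Both statements follow by differentiating in the directions of $Y$.

(2)\quad The space $T$ deformation retracts to $Y\times\{0\}$, and its part $T\cap\{s>0\}$ projects to $Q$ by a homotopy equivalence. By the homotopy extension property, the inclusion $Y\to T$ is homotopic to a map $\iota$ which sends $Y^{(2)}$ into $\{s>0\}$ and the zero-cell to $(y_0,2)$.

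Let $\Gamma=\gamma\times\cdots\times\gamma\colon (Y\times\R)^m\to\R^{6m}$. This map vanishes on $\iota^m(X)$. Take a point $x\in K$ whose $i$th coordinate lies in a cell of $Y$ of dimension $d_i$, so that $\sum d_i\leq 3m-1$. The image of $d\Gamma$ at $\iota^m(x)$ contains a coordinate subspace of dimension $\sum\epsilon(d_i)$, where
$$
\epsilon(0)=6,\qquad \epsilon(2)=3,\qquad \epsilon(4)=\epsilon(6)=0 .
$$
In each case $\epsilon(d)\geq 6-\frac32 d$, and hence
$$
\sum_{i=1}^m\epsilon(d_i)\ \geq\ 6m-\frac32(3m-1)\ =\ \frac{3m+3}{2}\ =\ m+k .
$$
Choose a linear map $\ell\colon\R^{6m}\to\R^{m+k}$ all of whose maximal minors are nonzero, for instance a Vandermonde matrix. Then $\ell\circ\Gamma$ vanishes on $\iota^m(K)$ and is a submersion at every point of this set.

Let $F_0$ be the set of regular points of $\ell\circ\Gamma$ at which it vanishes. This is a submanifold of $(Y\times\R)^m$ with trivialized normal bundle, so it is framed. Its dimension is $7m-(m+k)=n-k$. The composition of $\iota^m\colon K\to F_0$ with the projection to $X$ is homotopic to the inclusion.

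(3)\quad Let $F_1\subset F_0$ be a compact connected submanifold of codimension zero which contains $\iota^m(K)$ in its interior. The double $\partial(F_1\times[0,1])$ is closed and framed, and $K\to X$ factors through one of its components. We kill the fundamental group of this component by framed surgeries on circles. This is possible since $n-k\geq 4$. The map to $X$ extends over the traces, since $X$ is simply connected. As $1+(3m-1)<n-k$, general position allows us to keep the image of $K$ away from the circles. The result is the required manifold $F$.
\end{proof}

\section{Exchanging the two halves}\label{s6}

Choose a Morse function on $S^2$ with two critical points and critical values $0$ and $2$. The sum over the factors is a Morse function $f$ on $X$ whose critical values are equal to the indices. These are even, while $3m$ is odd. We put
$$
N=\{f\leq 3m\},\qquad N'=\{f\geq 3m\},\qquad j=3m-1 .
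$$
Then $n=2j+2$. Both $N$ and $N'$ are built from one zero-handle and from handles of even index between $2$ and $j$. In particular $N$, $N'$ and $\partial N=\partial N'$ are simply connected.

\begin{Theorem}\label{exchange}
Let $F$ be as in Theorem \ref{factor}. There is a diffeomorphism $\varphi$ of $F\times S^{k-1}$, with compact support in $F\times(S^{k-1}\setminus\{pt\})$, such that the manifold
$$
E_1=(F\times D^k)\cup_\varphi(F\times D^k)
$$
has a framing and a map to $X$ which is framed bordant to the identity of $X$.
\end{Theorem}

\begin{proof}
(1)\quad Write $S^k=D_+\cup D_-$ as a union of hemispheres. The manifold $F\times S^k$, with the product framing and the map $F\times S^k\to F\to X$, bounds $F\times D^{k+1}$ as a framed manifold over $X$.

The inclusion $N\subset X$ deforms into $K$, so it factors through $F$ up to homotopy. By Lemma \ref{emb} we may regard $N$ also as a submanifold of $F\times\Int D_+$. After homotopies of the framing of $F\times S^k$ and of its map to $X$, both agree on $N$ with those of $X$.

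Glue $F\times S^k\times[-1,0]$ to $X\times[0,1]$ along $N\times\{0\}$ and smooth the corners. We obtain a compact framed manifold with a map to $X$. Its boundary consists of $F\times S^k$, of $X$, and of
$$
E_1=\bigl((F\times S^k)\setminus\Int N\bigr)\cup_{\partial N}N' .
$$
Hence $E_1\to X$, with the induced framing, is framed bordant to the identity.

(2)\quad We have $E_1=(F\times D_-)\cup C$, where
$$
V=(F\times D_+)\setminus\Int N,\qquad C=V\cup_{\partial N}N' .
$$
Identify $F$ with $F\times\{pt\}\subset\partial C=F\times S^{k-1}$. We claim that $F\to C$ is a homotopy equivalence. By van Kampen's theorem, first $V$ and then $C$ are simply connected. So it suffices to show that the boundary map
$$
\partial'\colon H_i(C,V)=H_i(N',\partial N)\longrightarrow H_{i-1}(V,F)
$$
is an isomorphism for every $i$. We know that
$$
\partial\colon H_i(F\times D_+,V)=H_i(N,\partial N)\longrightarrow H_{i-1}(V,F)
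$$
is an isomorphism for every $i$, because $H_*(F\times D_+,F)=0$.

For $i\leq j+1$, the groups $H_i(N,\partial N)$ and $H_i(N',\partial N)$ vanish by Lefschetz duality. Then the source and the target of $\partial'$ are both zero. For $i\geq j+2$, the homology of $N$ and of $N'$ vanishes in degrees $i$ and $i-1$. Therefore the boundary maps
$$
H_i(N,\partial N)\longrightarrow H_{i-1}(\partial N)\longleftarrow H_i(N',\partial N)
$$
are isomorphisms. The maps $\partial$ and $\partial'$ are their compositions with one and the same homomorphism $H_{i-1}(\partial N)\to H_{i-1}(V,F)$. Since $\partial$ is an isomorphism, so is $\partial'$. This proves the claim.

(3)\quad Let $D_1,D_2\subset S^{k-1}$ be disjoint closed discs around the poles. By the claim, $C$ is a simply connected $h$--cobordism from $F\times D_1$ to $F\times D_2$, with a given product structure on the rest of its boundary. Its dimension is $n\geq 6$. The relative $h$--cobordism theorem \cite{Sm} gives a diffeomorphism $F\times D^k\to C$ whose restriction $\varphi$ to the boundary is the identity outside $F\times D_2$. This is the required description of $E_1$.
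\end{proof}

\section{Torus Lemma}\label{s7}

It is well known that multiplication by a torus removes obstructions coming from concordance theory, see Casson and Gottlieb \cite{CG} and Hatcher \cite{Ha}. We give a direct proof of the version we need.

\begin{Lemma}\label{torus}
Let $F$ be a closed manifold and $\varphi$ a compactly supported diffeomorphism of $F\times\R^l$. Then $\varphi\times\id_{T^l}$ is isotopic, with compact support, to a diffeomorphism which commutes with the projection to $\R^l$.
\end{Lemma}

\begin{proof}
Let $y_1,\ldots,y_l$ be the coordinates on $\R^l$, and suppose that $\varphi$ preserves $\pi=(y_1,\ldots,y_{i-1})$. We show that $\varphi\times\id_{S^1}$ is isotopic, with compact support, to a diffeomorphism which preserves both $\pi$ and $y=y_i$. The lemma then follows in $l$ steps. Put $y'=y\circ\varphi$. The maps $(\pi,y)$ and $(\pi,y')$ are submersions, and $y'-y$ has compact support.

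First we choose two functions $a(s,\theta)$ and $b(s,\theta)$ on $[-2,2]\times S^1$. Let $\kappa$ be a smooth function equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[\frac12,\infty)$, and put $a(s,\theta)=\kappa(s-\cos\theta)$. Then $a(-2,\theta)=0$ and $a(2,\theta)=1$. Outside the band
$$
S=\bigl\{(s,\theta) : |s-\cos\theta|\leq\tfrac12\bigr\}
$$
the function $a$ takes only the values $0$ and $1$. Let $b_\pm$ be smooth functions on $S^1$ with derivative $1$ on the arcs $\{\pm\cos\theta\geq-\frac34\}$. Choose smooth functions $\rho_+$ and $\rho_-$, supported in $(-\frac14,2)$ and $(-2,\frac14)$ respectively, whose sum is $1$ on $[-\frac32,\frac32]$. Then
$$
b(s,\theta)=\rho_+(s)b_+(\theta)+\rho_-(s)b_-(\theta)
$$
vanishes for $s=\pm2$ and satisfies $\partial b/\partial\theta=1$ on $S$.

Fix a constant $\Lambda>\max|\partial a/\partial\theta|\cdot\max|y'-y|$, and define functions on $F\times\R^l\times S^1$ by
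$$
f_s=y+a(s,\theta)(y'-y)+\Lambda\, b(s,\theta).
$$
We have $f_{-2}=y$ and $f_2=y'$. Each map $(\pi,f_s)$ is a submersion. Indeed, if $(s,\theta)\in S$, then $\partial f_s/\partial\theta>0$, while $\pi$ is a submersion independent of $\theta$. If $(s,\theta)\notin S$, then on the slice $F\times\R^l\times\{\theta\}$ the function $f_s$ differs from $y$ or from $y'$ by a constant.

A partition of unity now gives a time-dependent vector field $v_s$ with
$$
d\pi(v_s)=0,\qquad df_s(v_s)=-\partial f_s/\partial s,
$$
which equals $-\Lambda(\partial b/\partial s)\,\partial/\partial y$ outside a compact set. This field is bounded, so it has a flow $\Psi_s$ with $\Psi_{-2}=\id$. The flow preserves $\pi$ and satisfies $f_s\circ\Psi_s=y$. Outside a larger compact set, $\Psi_s$ agrees with the diffeomorphism $G_s$ which translates the coordinate $y$ by $-\Lambda b(s,\theta)$. Since $G_{\pm2}=\id$, the maps $G_s^{-1}\circ\Psi_s$ form a compactly supported isotopy from the identity to $\Psi_2$. Finally, $(\varphi\times\id)\circ\Psi_2$ preserves $\pi$, and
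$$
y\circ(\varphi\times\id)\circ\Psi_2=f_2\circ\Psi_2=y . \qedhere
$$
\end{proof}

\section{Proofs of Theorems \ref{ThA} and \ref{ThB}}\label{s8}

\begin{proof}[Proof of Theorem \ref{ThB}]
Let $E_1$ and $\varphi$ be as in Theorem \ref{exchange}. By Lemma \ref{torus}, the gluing map $\varphi\times\id$ of $E_1\times T^{k-1}$ is isotopic to a diffeomorphism which commutes with the projection to $S^{k-1}$. Isotopic gluing maps give diffeomorphic manifolds, so $E_1\times T^{k-1}$ is the total space of a bundle over $S^k$. The same is then true of
$$
E=E_1\times(T^2)^{k-1}.
$$
A framed surgery on a zero-sphere in $S^2$ produces a framed torus. The identity of $S^2$ extends over the trace, so we obtain a map $T^2\to S^2$ which is framed bordant to the identity. The product map
$$
E\longrightarrow (S^2)^{3m}\times(S^2)^{k-1}
$$
is therefore framed bordant to the identity as well. The number of factors is $3(2k-3)+k-1=r$.
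\end{proof}

\begin{Corollary}\label{pull}
Every homogeneous class in $J(r)$ or in $J^O(r)$ fibres over $S^k$.
\end{Corollary}

\begin{proof}
Let $P\to(S^2)^r$ be a bundle. Let $g\colon E\to(S^2)^r$ be given by Theorem \ref{ThB}, and let $G\colon W\to(S^2)^r$ be a framed bordism from $g$ to the identity, with $G$ smooth. Then $G^*P$ is a bordism from $g^*P$ to $P$. An orientation of $P$ orients its vertical tangent bundle, and hence this bordism. The composition $g^*P\to E\to S^k$ is a submersion of closed manifolds, and so it is a bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
We combine Corollary \ref{pull} with the results of Sections \ref{s3} and \ref{s4} for $q=r$. Part (i) follows from Theorem \ref{odd}.

In part (ii), the conditions are sufficient by Lemma \ref{nil}. They are necessary because the signature and the Euler characteristic mod $2$ are ring homomorphisms to integral domains which vanish on bundles over $S^k$.

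For $\N_*$, part (iii) follows from Lemma \ref{gen}(ii) and Corollary \ref{codim}. By (B3), the images of $x_2,x_4,x_6,\ldots$ generate $\Omega_*/\Tors$, so they are polynomial generators. By Lemma \ref{gen}(i), those of real dimension at least $8r$ may be chosen in $J(r)$.
\end{proof}

\begin{Remark}\label{two}
For $k\geq 7$ there are classes of signature zero, in arbitrarily large dimensions, which do not fibre over $S^k$. Indeed, if an $n$--manifold fibres over $S^k$, then its tangent bundle is stably isomorphic to the vertical one, and so $w_i=0$ for $i>n-k$. In particular the Stiefel--Whitney number
$$
\delta=(w_2^3+w_2w_4+w_6)\,w_{n-6}
$$
vanishes. On a complex manifold the first factor is the reduction of the third power sum of the Chern roots. Hence $\delta(M\times M')=\delta(M)\chi(M')+\chi(M)\delta(M')$ for complex manifolds $M$ and $M'$. We have $\delta(\CP^2)=0$ and $\delta(\CP^4)=1$. Thus none of the classes $([\CP^4]-t^2)\,t^j$ fibres over $S^k$, even as an unoriented class.
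\end{Remark}

\end{document}
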